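\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\def\a{\alpha}
\def\ep{\varepsilon}
\def\R{\mathbb R}
\def\E{{\mathcal E}}
\def\M{{\mathcal M}}
\def\D{{\mathcal D}}
\def\X{{\mathcal X}}
\def\dd{\,{\rm d}}

\begin{document}
\title[Type II blow-up driven by memory]{Type II blow-up for the energy-critical\\ space-time fractional heat equation in $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider nonnegative solutions of $\partial_t^\a u+(-\Delta)^\beta u=u^p$ in $\R^N$, with a Caputo time derivative, $\beta\in(0,1]$, $N>6\beta$ and $p=\frac{N+2\beta}{N-2\beta}$. When $\a=\beta=1$, every blow-up in this range is known to have the self-similar rate, energy tending to $-\infty$, and unbounded critical Lebesgue norm.

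We prove that all three statements fail if $\a$ is small. There are smooth, positive, radially decreasing initial data whose solutions blow up in finite time, faster than the self-similar rate, and stay bounded in the energy space. The singularity forms by concentration of steady states.

For every $\a\in(0,1)$, and without symmetry, we also show that a nonnegative solution whose energy with memory is bounded below resolves into finitely many steady states and a fixed remainder.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Aim}

We are interested in the way solutions of
\begin{equation}\label{eq:problem}
\partial_t^\a u+(-\Delta)^\beta u=u^p\quad\text{in }\R^N\times(0,T),\qquad u(\cdot,0)=u_0\ge0,
\end{equation}
blow up. Here $\a\in(0,1)$ and $\beta\in(0,1]$. Setting $u(s)=u_0$ for $s<0$, as we always do, the Caputo derivative reads
\[
\partial_t^\a u(t)=\int_{-\infty}^t\big(u(t)-u(s)\big)k(t-s)\dd s,\qquad k(r)=\frac{\a}{\Gamma(1-\a)}\,r^{-1-\a}.
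\]

Cort\'azar, Quir\'os and Wolanski~\cite{CQW} found the Fujita exponent of~\eqref{eq:problem}, which is the same for all $\a$. They also showed that at a finite maximal time $T$ the $L^q$ norm is unbounded if $q\ge p$ and $q>\ell:=\frac N{2\beta}(p-1)$. Two basic questions come next. Must the scale-invariant norm, that of $L^\ell$, blow up as well? And must the blow-up be of \emph{type I}, that is,
\[
\|u(t)\|_\infty\le C(T-t)^{-\frac\a{p-1}},
\]
as scaling suggests? If this bound fails, the blow-up is of \emph{type II}.

We answer both questions in the energy-critical case in high dimensions,
\begin{equation}\label{eq:range}\tag{EC}
N>6\beta,\qquad p=\frac{N+2\beta}{N-2\beta},
\end{equation}
which is assumed from now on. Notice that $p\in(1,2)$ and $\ell=p+1$. For the classical heat equation both answers are affirmative in this range~\cite{WW,MTZ}. We show that strong memory reverses them.

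\subsection{Main results}

Let $m=\frac{N-2\beta}2$ and $H=\dot H^\beta(\R^N)$. The nontrivial nonnegative steady states in $H$ are the \emph{bubbles}
\[
U_{\lambda,\xi}(x)=\lambda^{-m}U\Big(\frac{x-\xi}\lambda\Big),\qquad U(x)=c_{N,\beta}(1+|x|^2)^{-m};
\]
see~\cite{CLO}. We write $U_\lambda=U_{\lambda,0}$ and
\[
E(v)=\tfrac12\|v\|_H^2-\tfrac1{p+1}\|v\|_{p+1}^{p+1},\qquad S=E(U)=\tfrac\beta N\|U\|_H^2.
\]
Initial data belong to the cone $\X$ of nonnegative functions in $H^{2\beta}(\R^N)\cap C_0(\R^N)$, and $T$ is the maximal existence time of the bounded mild solution.

\begin{teo}\label{teo:main}
Assume~\eqref{eq:range}. There is $\a_0=\a_0(N,\beta)>0$ such that, if $\a\in(0,\a_0]$, then for every sufficiently large $\mu$ there are $a,b>0$ with the following property. The solution of~\eqref{eq:problem} with
\[
u_0=aU+bU_\mu,
\]
which is positive and radially nonincreasing, has $T<\infty$,
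\[
\sup_{t<T}\big(\|u(t)\|_H+\|u(t)\|_\ell+|E(u(t))|\big)<\infty,
\]
and
\begin{equation}\label{eq:typeII}
\lim_{t\nearrow T}(T-t)^{\frac\a{p-1}-\frac{N\a}{2\beta q}}\|u(t)\|_q=\infty\quad\text{for all }q\in(\ell,\infty].
\end{equation}
In particular, the blow-up is of type II.
\end{teo}

The shape of the singularity is given by our second result, valid for all orders $\a$. It involves the \emph{energy with memory}
\[
\E(t)=E(u(t))+\M(t),\qquad \M(t)=\frac12\int_{-\infty}^t\|u(t)-u(s)\|_2^2\,k(t-s)\dd s,
\]
which is nonincreasing. The solutions in Theorem~\ref{teo:main} satisfy $S\le\E<2S$.

\begin{teo}\label{teo:resolution}
Assume~\eqref{eq:range}. Let $\a\in(0,1)$ and $u_0\in\X$, and suppose that $\E$ is bounded below on $[0,T)$. Then $u$ is bounded in $H$, and there are an integer $J\ge0$, a function $u_*\in H$ and parameters $\lambda_j(t),\xi_j(t)$ such that
\begin{equation}\label{eq:resolution}
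\Big\|u(t)-u_*-\sum_{j=1}^JU_{\lambda_j(t),\xi_j(t)}\Big\|_{p+1}\to0\quad\text{as }t\nearrow T.
\end{equation}
If $T=\infty$, then $u_*=0$ and $\E(t)\to JS$. If $T<\infty$, then $J\ge1$, $\lambda_j(t)=o\big((T-t)^{\frac\a{2\beta}}\big)$ for all $j$, and~\eqref{eq:typeII} holds.
\end{teo}

Section~\ref{sect:energy} contains the estimates that come from the energy, and Section~\ref{sect:bounded} the proof of Theorem~\ref{teo:resolution}.

In Section~\ref{sect:scale} we study solutions close to one bubble $U_{\lambda(t)}$. Up to errors, the scale obeys
\begin{equation}\label{eq:reduced}
\int_{-\infty}^t\Big(1-h\Big(\frac{\lambda(s)}{\lambda(t)}\Big)\Big)k(t-s)\dd s=0
\end{equation}
for an explicit function $h$. The condition $N>6\beta$ gives $h(0^+)=h(\infty)=0$. Thus the past times at which the scale was very different from $\lambda(t)$ contribute with a fixed sign, and must be balanced by those at which it was comparable. If $\a$ is small, the remote past weighs so much that a shrinking bubble can keep this balance only by shrinking ever faster.

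Section~\ref{sect:gap} turns this into a rigorous obstruction: at late times, a global solution cannot migrate from the scale $\mu$ to the scale $1$. In Section~\ref{sect:blowup} we combine the obstruction with a topological argument to prove Theorem~\ref{teo:main}.

\subsection{Precedents}

For $\a=\beta=1$, blow-up of nonnegative solutions is of type I below the Sobolev exponent~\cite{GK}. At that exponent the same holds for nonnegative radial solutions~\cite{FHV,MM}, while sign-changing type II solutions exist in low dimensions; see for instance~\cite{Sch,dPMW}. For $N\ge7$, type II blow-up was excluded near the bubble by Collot, Merle and Rapha\"el~\cite{CMR}, for nonnegative solutions by Wang and Wei~\cite{WW}, and for all solutions by Miura, Takahashi and Zhou~\cite{MTZ}. The last paper also shows that the energy tends to $-\infty$ and the critical norm to $+\infty$. The classical counterpart of Theorem~\ref{teo:resolution}, for solutions bounded in $\dot H^1$, is due to Aryan~\cite{Ar}, where a connectedness argument like the one we use to fix $J$ also appears.

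For $\a=1$ and $\beta<1$, finite-time bubbling was constructed in~\cite{CWZ} when $4\beta<N<6\beta$. Positive solutions that bubble in infinite time exist in bounded domains~\cite{CdPM,MSWZZ}.

For the Caputo derivative, the literature deals mostly with solvability and with whether blow-up occurs; see~\cite{ZS,VZ,HK,CQW}. We know of no earlier work on bubbling for~\eqref{eq:problem}. Blow-up for the different operator $(\partial_t-\Delta)^\sigma$ is studied in~\cite{SWWY}.

Several of our tools are borrowed. The monotonicity of $\E$ is in~\cite{QTWY}; see also~\cite{FKW}. Controlling the scale through the square of a higher Sobolev norm of the remainder is an idea of~\cite{CMR}. We also use the two-bubble estimate of Bahri and Coron~\cite{BC} and the potential wells of Payne and Sattinger~\cite{PS}. The iteration in Section~\ref{sect:gap} is in the spirit of the measure estimates of Krylov and Safonov.

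\subsection{Some open problems}

\subsubsection{The critical order and the exact rate}
Our $\a_0$ is not meant to be optimal, and we do not prove that a restriction on $\a$ is necessary. A formal computation suggests that it is. The function $\lambda=(T-t)^\kappa$ solves~\eqref{eq:reduced} if
\[
\int_1^\infty(1-h(r^\kappa))(r-1)^{-1-\a}\dd r=0.
\]
This integral is negative for small $\kappa$. For large $\kappa$ it has the sign of $\int_0^\infty(1-h(e^\tau))\tau^{-1-\a}\dd\tau$, which is positive for small $\a$ and negative for $\a$ near $1$. We therefore expect a critical order and, below it, an anomalous blow-up exponent.

\subsubsection{The number of bubbles}
We expect that the solutions in Theorem~\ref{teo:main} can be chosen with $J=1$. Our argument only gives $J\ge1$.

\subsection{Notations}

We write $A=(-\Delta)^\beta$, $H'=\dot H^{-\beta}$, $\|\cdot\|_q$ for the norm of $L^q(\R^N)$, and $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing. Thus $E'(v)=Av-v^p$ for $v\ge0$. The rescalings $v_{\lambda,\xi}$ and $v_\lambda$ are defined as for $U$. Constants $C,c$ depend only on $N,\a,\beta$, except in the proof of Theorem~\ref{teo:resolution}, where they may depend on the solution and on the auxiliary choices made there.

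\section{Estimates for the kernels and the energy}\label{sect:energy}

Mild solutions satisfy $u(t)=Z(t)*u_0+\int_0^tY(t-s)*u^p(s)\dd s$. The kernels are positive and radially decreasing, $\|Z(t)\|_1=1$, $\partial_t\widehat Z=-|\xi|^{2\beta}\widehat Y$, and
\begin{equation}\label{eq:Y}
\|Y(t)\|_r\le C_r\,t^{\a-1-\frac{N\a}{2\beta}(1-\frac1r)},\qquad 1\le r<\tfrac N{N-4\beta};
\end{equation}
see~\cite[Section 2]{CQW} and its references. The nonlinearity is locally Lipschitz in $L^2\cap C_0$, so the contraction arguments of~\cite[Section 3]{CQW} give a unique maximal solution $u\in C([0,T);L^2\cap C_0)$. It is nonnegative, radially nonincreasing if $u_0$ is, and unbounded if $T<\infty$. By Gronwall's inequality for singular kernels, $T$ is lower semicontinuous in $u_0$, and $u$ depends continuously on $u_0$ on compact time intervals.

We define
\begin{gather*}
\D(t)=\frac12\int_{-\infty}^t\|u(t)-u(s)\|_2^2\,|k'(t-s)|\dd s,\qquad \omega(s,t)=\int_s^t\D,\\
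e(t)=\Big(\int_{-\infty}^t\|u(t)-u(s)\|_2\,k(t-s)\dd s\Big)^2.
\end{gather*}

\begin{lema}\label{lem:energy}
Let $u_0\in\X$. Then $u\in C^1((0,T);L^2)\cap C((0,T);H^{2\beta})\cap C([0,T);H)$, and $E'(u)=-\partial_t^\a u$ in $L^2$. In particular, $\|E'(u)\|_2^2\le e$. Moreover,
\[
\E(t)=E(u_0)-\omega(0,t).
\]
For each $t<T$, both $u(t)\in H$ and $\E(t)$ depend continuously on $u_0\in\X$.
\end{lema}

\begin{proof}
Fix $T'<T$. We have $u(t)=u_0+\int_0^tY(s)*(u^p(t-s)-Au_0)\dd s$. Hence the quotients $w_r(t)=(u(t+r)-u(t))/r$ satisfy
\[
w_r(t)=f_r(t)+\int_0^tY(t-s)*\big(c_r(s)w_r(s)\big)\dd s,
\]
where $\|f_r(t)\|_2=O(t^{\a-1})$ uniformly in $r$. As $r\to0^+$, $f_r(t)\to Y(t)*(u_0^p-Au_0)$ in $L^2$ and $c_r\to pu^{p-1}$ uniformly. By Gronwall's inequality, $w_r$ converges in $L^1(0,T';L^2)$ to the solution of the limit equation. Thus $u_t$ is continuous in $(0,T']$ and $\|u_t\|_2=O(t^{\a-1})$.

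It follows that $\partial_t^\a u$ is bounded and continuous in $(0,T']$ with values in $L^2$. Taking Fourier transforms in the integral equation, we find that~\eqref{eq:problem} holds in $L^2$. So $Au$ is bounded and continuous too, and $u\in C([0,T'];H)$ by interpolation. Direct differentiation gives
\[
\frac{\rm d}{{\rm d}t}E(u)=-\langle\partial_t^\a u,u_t\rangle,\qquad \M'=\langle\partial_t^\a u,u_t\rangle-\D,
\]
and $\M(t)=O(t^\a)$ as $t\to0$. This proves the identity. All these bounds are locally uniform in $u_0$, so the last assertion follows by interpolation and dominated convergence.
\end{proof}

\begin{lema}\label{lem:time}
For $0\le s<t<T$,
\begin{gather}
\|u(t)-u(s)\|_2^2\le C(t-s)^\a\omega(s,t),\label{eq:holder}\\
c\,t^{-\a}\|u(t)-u_0\|_2^2\le\M(t)\le C\omega(t/2,t),\label{eq:M}\\
e(t)\le C\D(t)^\a\M(t)^{1-\a},\label{eq:e}\\
\int_s^t(t-\tau)^{\a-1}e(\tau)\dd\tau\le C\big(\omega(s,t)+\M(t)\big).\label{eq:hardy}
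\end{gather}
\end{lema}

\begin{proof}
The square of the Gagliardo seminorm of $u$ in $H^{\frac{1+\a}2}(s,t;L^2)$ is at most $C\omega(s,t)$. So~\eqref{eq:holder} is Morrey's inequality.

The lower bound in~\eqref{eq:M} is the contribution of negative times. For the upper bound, let $I_j=[t-2^{-j}t,t-2^{-j-1}t]$, $j\ge1$, and $\omega_j=\int_{I_j}\D$. Applying~\eqref{eq:holder} in each $I_i$, $i\ge j$, we get
\[
\int_{I_j}\|u(t)-u(\tau)\|_2^2\,k(t-\tau)\dd\tau\le C\Big(\sum_{i\ge j}2^{-(i-j)\a/2}\omega_i^{1/2}\Big)^2.
\]
By Young's inequality, the sum over $j$ is at most $C\omega(t/2,t)$. For $\tau<t/2$ we insert $u(s')$, with $s'\in(t/2,t)$, and use $k(t-\tau)\le k(s'-\tau)$. Altogether,
\[
\M(t)\le C\omega(t/2,t)+2\M(s').
\]
Treating positive and negative times separately, one checks that $\a\M(s')\le s'\D(s')$. We obtain~\eqref{eq:M} by averaging in $s'$.

Split the integral defining $e$ at distance $\rho$ from the present time. The Cauchy--Schwarz inequality gives $e\le C(\rho^{1-\a}\D+\rho^{-\a}\M)$, and optimizing in $\rho$ yields~\eqref{eq:e}.

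Finally, let $G(r)=\|u(t)-u(t-r)\|_2$. The same splitting at time $t-\rho$, inserting $u(t)$ in the far part, gives
\[
e(t-\rho)\le C\rho^{1-\a}\D(t-\rho)+C\rho^{-2\a}G(\rho)^2+C\Big(\int_\rho^\infty G(r)r^{-1-\a}\dd r\Big)^2.
\]
We multiply by $\rho^{\a-1}$ and integrate. By Hardy's inequality, the last two terms contribute at most $C\int_0^\infty G^2r^{-1-\a}\dd r\le C\M(t)$. This is~\eqref{eq:hardy}.
\end{proof}

\section{Solutions with energy bounded below}\label{sect:bounded}

\subsection{A bound in the energy space}

We first show that the dissipation controls $E'(u(t))$ in $H'$ at every time.

\begin{prop}\label{prop:bound}
If $\omega(0,T)<\infty$, then for all $t<T$
\[
\|u(t)\|_H\le B,\qquad \|E'(u(t))\|_{H'}\le B\big((1+t)^{-\a/2}+\omega(t/2,t)^{1/2}\big),
\]
where $B$ depends only on $N,\a,\beta$ and on a bound for $\omega(0,T)+\|u_0\|_2+\|u_0\|_H$.
\end{prop}

\begin{proof}
Let $g=E'(u)$, $X=\sup_{s\le t}\|u(s)\|_H$ and $K=1+X^{p-1}$. By H\"older's inequality and the embedding $L^{\frac{2N}{N+4\beta}}\subset\dot H^{-2\beta}$,
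\begin{equation}\label{eq:lip}
\|g(t)-g(s)\|_{\dot H^{-2\beta}}\le CK\|u(t)-u(s)\|_2,\qquad 0\le s\le t.
\end{equation}
Given a frequency $\xi$, let $r=|\xi|^{-2\beta/\a}$. If $r\le t/2$, we compare $\hat g(t,\xi)$ with its values at the times $t-\rho$, $\rho\in(r/2,r)$:
\[
\frac{|\hat g(t,\xi)|^2}{|\xi|^{2\beta}}\le C\int_{r/2}^r\Big(\rho^{\a-1}|\hat g(t-\rho,\xi)|^2+\frac{|\hat g(t,\xi)-\hat g(t-\rho,\xi)|^2}{\rho^{1+\a}|\xi|^{4\beta}}\Big)\dd\rho.
\]
By~\eqref{eq:lip}, \eqref{eq:hardy} and~\eqref{eq:M}, these frequencies contribute at most $CK^2\omega(t/2,t)$ to $\|g(t)\|_{H'}^2$.

If $r>t/2$, then $|\xi|^{-2\beta}\le Ct^{-\a}|\xi|^{-4\beta}$, and we compare with $g(0)\in H'\cap\dot H^{-2\beta}$. Using~\eqref{eq:lip} and~\eqref{eq:M} again, we arrive at
\[
\|g(t)\|_{H'}\le B_0(1+t)^{-\a/2}+CK\omega(t/2,t)^{1/2},
\]
with $B_0$ controlled by $\|u_0\|_2+\|u_0\|_H$. Now
\[
\tfrac{p-1}2\|u\|_H^2=(p+1)E(u)-\langle g,u\rangle,\qquad E(u)\le E(u_0).
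\]
Hence $X^2\le B_1(1+X^p)$, with $B_1$ as in the statement. Since $p<2$, this bounds $X$.
\end{proof}

\subsection{Resolution into bubbles}

We need the following standard consequence of the profile decomposition.

\begin{lema}\label{lem:profiles}
Let $(w_n)$ be bounded in $H$. Suppose that every weak limit of a rescaled subsequence $\lambda_n^mw_n(\xi_n+\lambda_n\cdot)$ is a nonnegative solution of $Aw=w^p$. Then, along a subsequence and for some $J\ge0$,
\[
w_n-\sum_{j=1}^JU_{\lambda_{j,n},\xi_{j,n}}\to0\ \text{ in }L^{p+1},\qquad \|w_n\|_{p+1}^{p+1}\to J\|U\|_{p+1}^{p+1}.
\]
If $w_n\ge0$ and $E'(w_n)\to0$ in $H'$, the hypothesis holds, the convergence takes place in $H$, and $E(w_n)\to JS$.
\end{lema}

\begin{proof}
By~\cite{Ge}, a subsequence is a sum of rescaled weak limits and a remainder that is small in $L^{p+1}$, and both $\|\cdot\|_H^2$ and $\|\cdot\|_{p+1}^{p+1}$ decouple asymptotically. Each nonzero profile is a bubble~\cite{CLO}, so there are finitely many. In the last case the hypothesis follows from the weak continuity of $E'$. Moreover, $\langle E'(w_n),w_n\rangle\to0$ gives $\|w_n\|_H^2\to J\|U\|_H^2$, so the remainder vanishes in $H$.
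\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:resolution}]
By Proposition~\ref{prop:bound}, $u$ is bounded in $H$. If $T=\infty$, then also $E'(u(t))\to0$ in $H'$, and $\M(t)\to0$ by~\eqref{eq:M}. Lemma~\ref{lem:profiles} applies along any sequence of times, and $J$ is determined by the limit of $\E$.

Let $T<\infty$. By~\eqref{eq:holder}, $u(t)$ has a limit $u_*\ge0$ in $L^2$, which belongs to $H$, and
\begin{equation}\label{eq:final}
\|u(t)-u_*\|_2=o\big((T-t)^{\a/2}\big).
\end{equation}
Take $t_n\nearrow T$ and $w_n=u(t_n)-u_*$. Let $w\ne0$ be a weak limit as in Lemma~\ref{lem:profiles}. Since $w_n\to0$ in $L^2$, necessarily $\lambda_n\to0$. So $w$ is also the weak limit of the rescalings of $u(t_n)$, and $w\ge0$.

By~\eqref{eq:M} and~\eqref{eq:e}, $e\in L^{1/\a}(0,T)$. Hence there are $s_n\in(t_n-\lambda_n^{2\beta/\a},t_n)$ with $\lambda_n^{2\beta}e(s_n)\to0$. For $\varphi\in C_c^\infty$, estimates~\eqref{eq:lip} and~\eqref{eq:holder} give
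\[
|\langle E'(u(t_n)),\varphi_{\lambda_n,\xi_n}\rangle|\le C\lambda_n^\beta e(s_n)^{1/2}+C\lambda_n^{-\beta}\|u(t_n)-u(s_n)\|_2\to0.
\]
Thus $Aw=w^p$, and the lemma applies. By the Brezis--Lieb lemma, every limit point of $\|u(t)\|_{p+1}^{p+1}$ has the form $\|u_*\|_{p+1}^{p+1}+J\|U\|_{p+1}^{p+1}$. The set of limit points is connected, so $J$ does not depend on the sequence. This proves~\eqref{eq:resolution}.

Suppose that $J=0$, so that $u\in C([0,T];L^{p+1})$. Fix $q>pN/(2\beta)$. By convexity and the Stroock--Varopoulos and Sobolev inequalities,
\[
\tfrac1q\partial_t^\a\|u\|_q^q\le\langle\partial_t^\a u,u^{q-1}\rangle
\le\big(\|u\mathbf 1_{\{u>M\}}\|_{p+1}^{p-1}-c\big)\|u^{q/2}\|_{p+1}^2+M^{p-1}\|u\|_q^q .
\]
For $M$ large, the parenthesis is negative for all $t<T$. Gronwall's inequality then bounds $u$ in $L^q$, and~\eqref{eq:Y} with $1-\frac1r=\frac pq$ bounds it in $L^\infty$. This contradicts $T<\infty$. Hence $J\ge1$.

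Finally, let $\Phi=U^p_{\lambda_j(t),\xi_j(t)}$. Since bubbles are positive, \eqref{eq:resolution} gives $\langle u(t),\Phi\rangle\ge\langle u(t)-u_*,\Phi\rangle\ge c$ for $t$ near $T$. By H\"older's inequality,
\[
\lambda_j^\beta\le C\|u(t)-u_*\|_2,\qquad \|u(t)\|_q\ge c\,\lambda_j^{\frac Nq-m}.
\]
Together with~\eqref{eq:final} and $m=\frac{2\beta}{p-1}$, these give the remaining assertions.
\end{proof}

\section{The scale of a bubble}\label{sect:scale}

\subsection{Modulation}

Let $V=\partial_\lambda U_\lambda|_{\lambda=1}=m\frac{|x|^2-1}{|x|^2+1}U$. The radial solutions in $H$ of $Aw=pU^{p-1}w$ are the multiples of $V$; see~\cite{CFW}. We set
\[
\psi_\lambda=\frac{V_\lambda}{\langle U_\lambda,V_\lambda\rangle}=\frac{V_\lambda}{\beta\lambda^{2\beta}\|U\|_2^2}.
\]
From the decay of $V$ and Sobolev's inequality,
\begin{equation}\label{eq:psi}
\|\psi_\lambda\|_{\dot H^{-s}}=C_s\lambda^{s-\beta}<\infty\quad\text{for }0\le s<\tfrac{N-4\beta}2.
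\end{equation}
As $N>6\beta$, this includes $s=\beta$ and some larger values.

Let $d(v)=\inf_\lambda\|v-U_\lambda\|_H$. If $d(v)$ is small the infimum is attained, because $U_\lambda\rightharpoonup0$ as $\lambda\to0$ or $\infty$. For a minimizer $\lambda$ we write $v=U_\lambda+\phi$. Then $\langle\phi,AV_\lambda\rangle=0$.

\begin{lema}\label{lem:modulation}
There is $\delta_0>0$ such that, if $v=U_\lambda+\phi$ and $\tilde v=U_{\tilde\lambda}+\tilde\phi$ are radial nonnegative functions in $H^{2\beta}$ with $d(v),d(\tilde v)\le\delta_0$, then
\begin{gather}
\|A\phi\|_2\le C\|E'(v)\|_2,\qquad |\langle E'(v),\psi_\lambda\rangle|\le C\|E'(v)\|_2^2,\label{eq:force}\\
|\lambda^\beta-\tilde\lambda^\beta|+\|\phi-\tilde\phi\|_2\le C\|v-\tilde v\|_2.\label{eq:modlip}
\end{gather}
In particular, the minimizer is unique.
\end{lema}

\begin{proof}
By scaling we take $\lambda=1$. Let $L=A-pU^{p-1}$. Since $U^{p-1}\in L^{N/2\beta}$, the operator $LA^{-1}$ is a compact perturbation of the identity in $L^2$. If $w\in\dot H^{2\beta}$ is radial and $Lw=0$, then $Aw\in L^{\frac{2N}{N+2\beta}}$, because $U^{p-1}\in L^{N/3\beta}$. So $w\in H$, and $w$ is a multiple of $V$. The functional $\langle\cdot,AV\rangle$ is continuous on $\dot H^{2\beta}$ and vanishes at $\phi$ but not at $V$. Fredholm theory therefore gives $\|A\phi\|_2\le C\|L\phi\|_2$.

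We have $E'(v)=L\phi-\mathcal N$, where $|\mathcal N|\le C\min\{|\phi|^p,U^{p-2}\phi^2\}$ since $p<2$. Thus
\[
\|\mathcal N\|_2\le C\|\phi\|_{p+1}^{p-1}\|\phi\|_{\frac{2N}{N-4\beta}}\le C\delta_0^{p-1}\|A\phi\|_2,
\]
which yields the first estimate in~\eqref{eq:force}. For the second one we use $LV=0$, $|V|\le mU$ and the Hardy--Rellich inequality:
\[
|\langle E'(v),V\rangle|=|\langle\mathcal N,V\rangle|\le C\int_{\R^N}\frac{\phi^2}{|x|^{4\beta}}\le C\|A\phi\|_2^2.
\]

To prove~\eqref{eq:modlip} we may assume $\tilde\lambda\le\lambda=1$. If $\tilde\lambda$ lies in a fixed small neighborhood of $1$, then
\[
\langle v-\tilde v,AV\rangle=\langle U-U_{\tilde\lambda},AV\rangle+\langle\tilde\phi,A(V_{\tilde\lambda}-V)\rangle\ge c(1-\tilde\lambda).
\]
Otherwise, $\langle v-\tilde v,AU\rangle\ge\langle U-U_{\tilde\lambda},AU\rangle-C\delta_0\ge c$. In both cases $1-\tilde\lambda\le C\|v-\tilde v\|_2$. Since $\|U-U_{\tilde\lambda}\|_2\le C(1-\tilde\lambda)$, we are done.
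\end{proof}

\subsection{Interaction with the past}

The function in~\eqref{eq:reduced} is $h(r)=\langle U_r,\psi_1\rangle$. Notice that $\langle U_\mu,\psi_\lambda\rangle=h(\mu/\lambda)$.

\begin{lema}\label{lem:h}
The function $h$ is bounded and $h(0^+)=h(\infty)=0$. There are $\gamma\ge\beta$ and $c_0,\theta\in(0,\frac12]$, depending only on $N$ and $\beta$, such that
\[
1-h(r)\ge c_0(1-r^\gamma)\ \text{ for all }r>0,\qquad 1-h(r)\ge\tfrac12\ \text{ if }r^\gamma\ge1/\theta.
\]
\end{lema}

\begin{proof}
The first assertion follows from $\psi_1\in H'$ and $U_r\rightharpoonup0$. It also provides $\theta$ once $\gamma$ is known.

In the variable $y=\log|x|$ we find $\langle U_r,U_\lambda\rangle=(r\lambda)^\beta F(\log(r/\lambda))$, where $F$ is a multiple of the autocorrelation of the log-concave function $e^{Ny/2}(1+e^{2y})^{-m}$. So $F$ is even and log-concave, hence nondecreasing in $(-\infty,0]$. Therefore
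\[
h(e^\tau)=e^{\beta\tau}\,\frac{\beta F(\tau)-F'(\tau)}{\beta F(0)}\le e^{\beta\tau}\quad\text{for }\tau\le0.
\]
Moreover, $h(1)=1$ and $\gamma_0:=h'(1)=\|V\|_2^2/\langle U,V\rangle>0$. Thus $h(e^\tau)-1\le\gamma_0\tau+C_1\tau^2$ for all $\tau$, with $C_1=C_1(N,\beta)$.

Put $c_0=\gamma_0/\gamma$ and $\tau_1=\gamma_0/(3C_1)$. We have $e^x-1-x\ge x^2/3$ for $x\ge-1$, and $e^x-1-x\ge|x|/3$ for $x\le-1$. If $\gamma\tau_1\ge1$, this gives
\[
h(e^\tau)-1\le c_0(e^{\gamma\tau}-1)\quad\text{for }\tau\ge-\tau_1.
\]
For $\tau\le-\tau_1$ the same inequality holds as soon as $c_0\le1-e^{-\beta\tau_1}$. So any large $\gamma$ will do.
\end{proof}

\subsection{A mean value inequality}

Fix $\kappa_+\ge4$ such that $\kappa_+^2/2<(\kappa_+/2)^{p+1}/(p+1)$. In this paragraph and in Section~\ref{sect:gap}, $u$ is a \emph{global} solution with $u_0=aU+bU_\mu$, $0\le a,b\le\kappa_+$, which for some $B,t_0>0$ and $\eta\in(0,\min\{1,\delta_0\}]$ satisfies
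\begin{equation}\label{eq:regime}
\sup_{t\ge0}\|u(t)\|_H\le B,\qquad \sup_{t\ge t_0}d(u(t))\le\eta,\qquad\omega(t_0/2,\infty)\le\eta^2.
\end{equation}
For $t\ge t_0$ we write $u(t)=U_{\lambda(t)}+\phi(t)$ and
\[
z(t)=\lambda(t)^\gamma.
\]
By~\eqref{eq:modlip}, $z$ is positive and locally Lipschitz. We first estimate the memory of the remainder,
\[
\mathcal R(t)=\int_{t_0}^t|\langle\phi(t)-\phi(s),\psi_{\lambda(t)}\rangle|\,k(t-s)\dd s,
\]
uniformly in the scale.

\begin{lema}\label{lem:remainder}
Let $\a\le1/9$ and $t_0\le\tau<\sigma$. If $z\le\zeta$ in $[\tau,\sigma]$, then
\[
\int_\tau^\sigma(\sigma-t)^{\a-1}z(t)\mathcal R(t)\dd t\le C\eta\zeta.
\]
\end{lema}

\begin{proof}
Let $\Delta_r\phi(t)=\phi(t)-\phi(t-r)$ for $t\ge t_0+r$. By~\eqref{eq:modlip} and~\eqref{eq:holder}, $\|\Delta_r\phi(t)\|_2^2\le Cr^\a\omega(t-r,t)$. This gives the first of the bounds
\begin{equation}\label{eq:besov}
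\|\Delta_r\phi\|_{L^{q_1}_tL^2}\le C\eta\, r^{\frac\a2+\frac1{q_1}}\quad(2\le q_1\le\infty),\qquad \|A\phi\|_{L^{2/\a}(t_0,\infty;L^2)}\le C\eta.
\end{equation}
The second one follows from~\eqref{eq:force}, \eqref{eq:e} and~\eqref{eq:M}.

Fix $\varrho\in(0,\frac12]$ with $(1+\varrho)\beta<\frac{N-4\beta}2$. Let $q$ be either of the exponents $q_\pm$ given by $1/q_\pm=\a(1\pm\varrho/4)$. Since $\a\le1/9$, there is $q_1\in[2,\infty]$ with
\[
\frac1q=\frac{1-\varrho}{2q_1}+\frac{(1+\varrho)\a}4.
\]
Interpolating between the two bounds in~\eqref{eq:besov},
\[
\|\Delta_r\phi\|_{L^q_t\dot H^{(1+\varrho)\beta}}\le C\eta\,r^{\frac1q-\frac{\a\varrho}2}.
\]
Define $r_0$ by $r_0^\a=\zeta^{2\beta/\gamma}$. We use~\eqref{eq:psi} with $s=0$ and with $s=(1+\varrho)\beta$. Since $\gamma\ge\beta$ and $\lambda^\gamma\le\zeta$, Minkowski's inequality yields
\[
\|z\mathcal R\|_{L^q(\tau,\sigma)}\le C\eta\zeta\int_0^\infty r^{\frac1q-1-\a}\min\Big\{\Big(\frac r{r_0}\Big)^{\frac\a2},\Big(\frac{r_0}r\Big)^{\frac{\a\varrho}2}\Big\}\dd r\le C\eta\zeta\,r_0^{\frac1q-\a}.
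\]
We conclude by H\"older's inequality, with $q_-$ where $\sigma-t<r_0$ and with $q_+$ where $\sigma-t>r_0$. In each region the $L^{q'}$ norm of $(\sigma-t)^{\a-1}$ is at most $Cr_0^{\a-1/q}$.
\end{proof}

Given $\tau<\sigma$, let
\[
P(s)=\frac{\sin\pi\a}\pi\,\frac{(\sigma-\tau)^\a}{(\tau-s)^\a(\sigma-s)},\qquad s<\tau.
\]
If $y$ is bounded and measurable in $(-\infty,\sigma]$ and Lipschitz in $[\tau,\sigma]$, then
\begin{equation}\label{eq:poisson}
y(\sigma)=\int_{-\infty}^\tau yP+\frac1{\Gamma(\a)}\int_\tau^\sigma(\sigma-t)^{\a-1}\int_{-\infty}^t\big(y(t)-y(s)\big)k(t-s)\dd s\dd t.
\end{equation}
Indeed, the inner integral is the Riemann--Liouville derivative of $y$ with origin $\tau$, minus $\int_{-\infty}^\tau y(s)k(t-s)\dd s$, and the fractional integral of $k(\cdot-s)$ over $(\tau,\sigma)$ is $P(s)$. Taking $y=1$ shows that $P$ is a probability density.

The next result says that $z$ lies below its mean with respect to $P$, and that the times when the bubble was much wider can be dropped from this mean.

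\begin{prop}\label{prop:mean}
Let $\a\le1/9$ and $\ep>0$. There are $R>1$, $\varsigma\in(0,\frac18]$ and $\eta>0$, depending only on $N,\a,\beta,\ep$, and $t_1\ge2t_0$, depending also on $B$ and $t_0$, with the following property. Assume~\eqref{eq:regime}, and let $t_1\le\tau<\sigma$ and $\zeta\le(\mu/R)^\gamma$. Suppose that $z\le\zeta$ in $[\tau,\sigma]$ and that
\begin{equation}\label{eq:admissible}
\zeta\ge\varsigma^{-\a}R^\gamma\qquad\text{or}\qquad\sigma-\tau\le\varsigma\tau.
\end{equation}
Then
\begin{equation}\label{eq:mean}
z(\sigma)\le\int_{\{s\in(t_0,\tau)\,:\,z(s)<\zeta/\theta\}}z(s)P(s)\dd s+\ep\zeta.
\end{equation}
\end{prop}

\begin{proof}
Choose $R$ so that $|h(r)|\le1/(8\kappa_+)$ for $r\notin(1/R,R)$. Let $y(s)=z(s)$ if $s\ge t_0$ and $z(s)<\zeta/\theta$, and $y(s)=0$ otherwise. Fix $t\in(\tau,\sigma)$ and put $\psi=\psi_{\lambda(t)}$. By~\eqref{eq:force},
\begin{equation}\label{eq:tested}
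\int_{-\infty}^t\langle u(t)-u(s),\psi\rangle\,k(t-s)\dd s\le Ce(t).
\end{equation}
For $s\ge t_0$,
\[
\langle u(t)-u(s),\psi\rangle=1-h\big(\lambda(s)/\lambda(t)\big)+\langle\phi(t)-\phi(s),\psi\rangle,
\]
and the two inequalities in Lemma~\ref{lem:h} give
\[
z(t)\big(1-h(\lambda(s)/\lambda(t))\big)\ge c_0\big(y(t)-y(s)\big).
\]
For $s<t_0$ we use that $\langle u(t),\psi\rangle\ge1-C\eta\ge\frac34$ if $\eta$ is small. When $0<s<t_0$ we have $\langle u(s),\psi\rangle\le CB$. When $s<0$,
\[
\langle u(s),\psi\rangle=a\,h(1/\lambda(t))+b\,h(\mu/\lambda(t))\le\tfrac14+C\mathbf 1_{\{\lambda(t)<R\}},
\]
because $\lambda(t)\le\mu/R$. We multiply~\eqref{eq:tested} by $z(t)$. Since $c_0\le\frac12$ and $t\ge2t_0$, we obtain
\[
c_0\int_{-\infty}^t\big(y(t)-y(s)\big)k(t-s)\dd s\le C\zeta e(t)+z(t)\mathcal R(t)+C\Big(\frac{Bt_0}{t_1}\zeta+\min\{\zeta,R^\gamma\}\Big)t^{-\a}.
\]
Now we insert this in~\eqref{eq:poisson}, and use~\eqref{eq:hardy}, \eqref{eq:M}, Lemma~\ref{lem:remainder} and
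\[
\int_\tau^\sigma(\sigma-t)^{\a-1}t^{-\a}\dd t\le C\min\Big\{1,\Big(\frac{\sigma-\tau}\tau\Big)^\a\Big\}.
\]
Under either condition in~\eqref{eq:admissible}, the result is
\[
z(\sigma)\le\int_{-\infty}^\tau yP+C\big(\eta+Bt_0/t_1+\varsigma^\a\big)\zeta.
\]
It remains to take $\eta$ and $\varsigma$ small and $t_1$ large.
\end{proof}

An interval $(\tau,\sigma)$ satisfying~\eqref{eq:admissible} is called \emph{$\zeta$-admissible}. Its subintervals are also $\zeta$-admissible.

\section{A gap for global solutions}\label{sect:gap}

Let $\chi=\theta\a/1000$. We define $\a_0\in(0,\frac19]$ by requiring that
\begin{equation}\label{eq:alpha0}
\a\big(2+\log(1/\chi)\big)\le\theta^3/2\quad\text{for all }\a\le\a_0.
\end{equation}
From now on $\a\le\a_0$. We take $R,\varsigma,\eta,t_1$ from Proposition~\ref{prop:mean} with $\ep=\min\{\a/64,\theta^2/4\}$, and assume~\eqref{eq:regime}. We set
\[
\zeta_j=\theta^{2j}(\mu/R)^\gamma,\qquad \nu(t,\zeta)=\big|\{s\in(t_0,t):z(s)<\zeta\}\big|.
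\]

\subsection{Two measure estimates}

The first one says that a bubble which stays below a level soon drops further.

\begin{lema}\label{lem:drop}
Let $\zeta\le\zeta_0$ and $t_1\le\tau<\sigma$. Suppose that $(\tau,\sigma)$ is $\zeta$-admissible and $z\le\zeta$ in $[\tau,\sigma]$. If $\sigma-\tau\ge\chi\,\nu(\tau,\zeta/\theta)$, then $z(\sigma)<\theta^2\zeta$.
\end{lema}

\begin{proof}
The set in~\eqref{eq:mean} has measure at most $(\sigma-\tau)/\chi$, and $P$ is increasing. So, by~\eqref{eq:alpha0},
\[
z(\sigma)\le\frac\zeta\theta\,\a\int_0^{1/\chi}\frac{\dd x}{x^\a(1+x)}+\ep\zeta\le\frac34\theta^2\zeta.\qedhere
\]
\end{proof}

We do not know that $z$ is monotone, so we must also control the excursions below a level from which $z$ comes back.

\begin{lema}\label{lem:excursions}
Let $\zeta\le\zeta_0$, $t_1\le t'\le\sigma$ and $z(\sigma)\ge\zeta$. If the components of $\{z<\zeta\}\cap(t',\sigma)$ are $\zeta$-admissible, then
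\begin{equation}\label{eq:excursions}
\nu(\sigma,\theta\zeta)\le(1-2\chi)\,\nu(\sigma,\zeta/\theta)+2\chi\,\nu(t',\theta\zeta).
\end{equation}
\end{lema}

\begin{proof}
Let $W=\{s\in(t_0,\sigma):\zeta<z(s)<\zeta/\theta\}$. Consider a component $(t_-,t_+)$, of length $l$. Then $z(t_+)=\zeta$. We call the component \emph{heavy} if $z<\theta\zeta$ in at least half of it.

For a heavy component we apply~\eqref{eq:mean} in $(\tau,t_+)$, with $\tau=t_+-l/4$. We have $P\ge\a/(4l)$ in $(t_-,\tau)$. So the set $\{z<\theta\zeta\}$, where $z\le\zeta/2$, has $P$-mass at least $\a/16$. Hence
\[
\zeta\le\zeta-\frac\a{32}\zeta+\frac\zeta\theta\int_{W\cap(t_0,\tau)}P+\ep\zeta,
\qquad\text{so that}\qquad\int_{W\cap(t_0,\tau)}P\ge\frac{\theta\a}{64}.
\]
The set $W$ does not meet $(t_-,t_+)$, and $P(s)\le\a l^\a(t_+-s)^{-1-\a}$ for $s\le t_-$. Let $\vartheta=\theta\a/130$. If $|W\cap(t_+-r,t_+)|\le\vartheta r$ for all $r\ge l$, an integration by parts bounds the last integral by $(1+\a)\vartheta<\theta\a/64$, which is impossible. Thus the uncentered maximal function of $\mathbf 1_W$ exceeds $\vartheta$ throughout $(t_-,t_+)$. By the weak $(1,1)$ inequality on the line, the heavy components have total length at most $2|W|/\vartheta$.

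In any other component, $\{z<\theta\zeta\}$ has smaller measure than $\{\theta\zeta\le z<\zeta\}$. The latter set and $W$ are disjoint subsets of $\{\theta\zeta\le z<\zeta/\theta\}$. Adding up,
\[
\nu(\sigma,\theta\zeta)-\nu(t',\theta\zeta)\le\frac2\vartheta\big(\nu(\sigma,\zeta/\theta)-\nu(\sigma,\theta\zeta)\big).
\]
Since $2/\vartheta\le\frac1{2\chi}-1$, this gives~\eqref{eq:excursions}.
\end{proof}

\subsection{The iteration}

Given $t_1\le t'<\bar t$, let $\tau_j$ be the last time in $[t',\bar t]$ at which $z\ge\zeta_j$, with $\tau_j=t'$ if there is none. These times are nondecreasing in $j$. Put $\nu_j=\nu(\tau_j,\zeta_j/\theta)$.

\begin{lema}\label{lem:iteration}
If the components of $\{z<\zeta_j\}\cap(t',\bar t)$ are $\zeta_j$-admissible, then
\[
\tau_{j+1}\le\tau_j+\chi\nu_j,\qquad \nu_{j+1}\le(1-\chi)\nu_j+2\chi\,\nu(t',\theta\zeta_j).
\]
\end{lema}

\begin{proof}
If $\tau_{j+1}>\tau_j$, then $z\le\zeta_j$ in $[\tau_j,\tau_{j+1}]$ and $z(\tau_{j+1})\ge\theta^2\zeta_j$. So the first inequality follows from Lemma~\ref{lem:drop}. It implies
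\[
\nu_{j+1}=\nu(\tau_{j+1},\theta\zeta_j)\le\nu(\tau_j,\theta\zeta_j)+\chi\nu_j.
\]
We conclude by~\eqref{eq:excursions} with $\sigma=\tau_j$, which holds trivially if $\tau_j=t'$.
\end{proof}

Fix $n\ge1$ with $(1-\chi)^n\le\varsigma/8$, and take $\mu$ so large that
\begin{equation}\label{eq:mu}
\zeta_n\ge\varsigma^{-\a}R^\gamma.
\end{equation}
This condition involves only $N,\a,\beta$. It implies $1<\zeta_n<\zeta_n/\theta<\mu^\gamma$. Let $t_2=16t_1/\varsigma$.

\begin{prop}\label{prop:gap}
Let $t_3\ge t_2$ be large, depending on the constants above and on a positive lower bound for $z$ in $[t_0,t_2]$. Then either
\[
z<\zeta_n\ \text{ in }[t_3,2t_3],\qquad\text{or}\qquad\big|\{z<\zeta_n/\theta\}\cap(t_3,2t_3)\big|\le t_3/2.
\]
\end{prop}

\begin{proof}
\emph{Step 1.} We claim that
\begin{equation}\label{eq:step1}
\nu(\sigma,\zeta_n/\theta)\le\varsigma\sigma/4\quad\text{if }\sigma\ge t_2\text{ and }z(\sigma)\ge\zeta_n.
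\end{equation}
Take $t'=t_1$ and $\bar t=\sigma$, so that $\tau_n=\sigma$. By~\eqref{eq:mu}, every interval is $\zeta_j$-admissible for $j\le n$. Lemma~\ref{lem:iteration} gives $\nu_n\le(1-\chi)^n\sigma+2t_1$, whence the claim.

In particular, a bounded component $(t_-,t_+)$ of $\{z<\zeta_n\}\cap(t_2,\infty)$ has length at most $\varsigma t_+/4\le\varsigma t_-$. It is therefore admissible for every level.

\smallskip
\emph{Step 2.} Let $K=\sum_{j\ge n}\nu(t_2,\theta\zeta_j)$. The sum has finitely many nonzero terms, and their number is controlled by the lower bound for $z$. We require $t_3\ge2K/\varsigma$, and claim the following: if $\sigma\ge t_3$ and $z(\sigma)\ge\zeta_n$, then $z\ge\zeta_n$ somewhere in $(\sigma,(1+\varsigma)\sigma]$.

Suppose not. Take $t'=t_2$ and $\bar t=(1+\varsigma)\sigma$, so that $\tau_n=\sigma$. For $j\ge n$, each component of $\{z<\zeta_j\}\cap(t_2,\bar t)$ lies either in $(\sigma,\bar t)$ or in one of the bounded components of Step 1. So Lemma~\ref{lem:iteration} applies for all $j\ge n$. Summing its inequalities and using~\eqref{eq:step1},
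\[
\sup_j\tau_j-\sigma\le\chi\sum_{j\ge n}\nu_j\le\nu_n+K\le\tfrac34\varsigma\sigma.
\]
Thus $\tau_j<\bar t$, and hence $z(\bar t)<\zeta_j$, for all $j$. This means $\lambda(\bar t)=0$, which is impossible for a global solution.

\smallskip
\emph{Step 3.} If the first alternative fails, let $\sigma$ be the last time in $[t_3,2t_3]$ with $z\ge\zeta_n$. By Step 2, $2t_3-\sigma\le\varsigma\sigma$. Then~\eqref{eq:step1} gives $\nu(2t_3,\zeta_n/\theta)\le2\varsigma\sigma\le t_3/2$.
\end{proof}

\section{Type II blow-up}\label{sect:blowup}

Our initial data have less energy than two bubbles. This is the estimate of Bahri and Coron~\cite{BC}; we include the proof for our configuration.

\begin{lema}\label{lem:twobubbles}
If $\mu$ is large, then $E(aU+bU_\mu)<2S$ for all $a,b\in[0,\kappa_+]$.
\end{lema}

\begin{proof}
Let $I=\langle AU,U_\mu\rangle=\int U^pU_\mu$, which tends to $0$ as $\mu\to\infty$. The Kelvin transform in the sphere $|x|=\sqrt\mu$ exchanges $U$ and $U_\mu$. This and dominated convergence, applied to $\mu^mU^pU_\mu$, give
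\[
\int_{|x|>\sqrt\mu}U_\mu^pU=\int_{|x|<\sqrt\mu}U^pU_\mu=(1+o(1))I.
\]
For $f,g\ge0$ we have $(f+g)^{p+1}\ge f^{p+1}+g^{p+1}+(p+1)f^pg$. We use this with $f=aU$ inside the sphere and with $f=bU_\mu$ outside, to obtain
\[
E(aU+bU_\mu)\le E(aU)+E(bU)+abI\big(1-(1+o(1))(a^{p-1}+b^{p-1})\big).
\]
The function $a\mapsto E(aU)$ has a strict global maximum $S$ at $a=1$. In a fixed small neighborhood of $(a,b)=(1,1)$ the last term is negative. Outside it, $E(aU)+E(bU)\le2S-c$ and the last term tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:main}]
Let $\a\le\a_0$, and let $\mu$ satisfy~\eqref{eq:mu} and the conclusion of Lemma~\ref{lem:twobubbles}. With $\kappa_-=\sqrt{\beta/N}$, consider the data
\[
u_0=\kappa\big((1-s)U+sU_\mu\big),\qquad(s,\kappa)\in Q=[0,1]\times[\kappa_-,\kappa_+].
\]

\emph{Step 1: the threshold set.} Let $\Omega_\pm$ be the set of parameters for which
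\[
\E(t)<S\quad\text{and}\quad\pm\big(\|u(t)\|_H-\|U\|_H\big)>0\quad\text{for some }t\in[0,T).
\]
These sets are open in $Q$ by Lemma~\ref{lem:energy}. Since $U$ is extremal for Sobolev's inequality~\cite{Li}, $\|v\|_H=\|U\|_H$ implies $E(v)\ge S$. As $E(u)\le\E$ and $\E$ is nonincreasing, $\Omega_+$ and $\Omega_-$ are disjoint. Moreover, the compact set $\Sigma=Q\setminus(\Omega_+\cup\Omega_-)$ consists of the parameters with $\E\ge S$ in $[0,T)$.

By the choice of $\kappa_\pm$, the side $\kappa=\kappa_\pm$ lies in $\Omega_\pm$; take $t=0$. On each of the sides $s=0$ and $s=1$, the only point of $\Sigma$ is $\kappa=1$. The corresponding solutions are the steady states $U$ and $U_\mu$.

In view of Theorem~\ref{teo:resolution}, it suffices to find a point of $\Sigma$ with $T<\infty$. Suppose, on the contrary, that all solutions with parameters in $\Sigma$ are global.

\smallskip
\emph{Step 2: uniform convergence to one bubble.} On $\Sigma$ we have $S\le\E<2S$, so $\E(t)\to S$ by Theorem~\ref{teo:resolution}. By Dini's theorem the convergence is uniform, that is, $\omega(t,\infty)\to0$ uniformly on $\Sigma$. Proposition~\ref{prop:bound} and~\eqref{eq:M} then show that $u$ is bounded in $H$, $E'(u(t))\to0$ in $H'$ and $E(u(t))\to S$, all uniformly on $\Sigma$.

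Applying Lemma~\ref{lem:profiles} along arbitrary sequences of parameters and of times $t_n\to\infty$, we find that the distance in $H$ from $u(t)$ to the set of bubbles tends to $0$ uniformly. Since $u$ is radial, the bubbles can be centered at the origin. Hence~\eqref{eq:regime} holds on $\Sigma$, for the value of $\eta$ fixed in Section~\ref{sect:gap}, with common $B$ and $t_0$.

\smallskip
\emph{Step 3: splitting of $\Sigma$.} By~\eqref{eq:modlip}, $z$ is continuous and positive on $\Sigma\times[t_0,\infty)$. So Proposition~\ref{prop:gap} applies with a common $t_3$. Let $f$ be a continuous function with values in $[0,1]$, equal to $1$ in $[0,\zeta_n]$ and to $0$ in $[\zeta_n/\theta,\infty)$. The function
\[
\Theta(s,\kappa)=\frac1{t_3}\int_{t_3}^{2t_3}f(z(t))\dd t
\]
is continuous on $\Sigma$ and takes no value in $(\frac12,1)$. It equals $1$ for the steady state $U$ and $0$ for $U_\mu$. Therefore
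\[
F_0=\{\Theta=1\}\cup\{s=0\},\qquad F_1=\{\Theta\le\tfrac12\}\cup\{s=1\}
\]
are disjoint compact subsets of $Q$ that cover $\Sigma$.

\smallskip
\emph{Step 4: conclusion.} Define on $Q$
\[
\Psi_1=\operatorname{dist}(\cdot,F_0)-\operatorname{dist}(\cdot,F_1),\qquad
\Psi_2=\operatorname{dist}(\cdot,Q\setminus\Omega_+)-\operatorname{dist}(\cdot,Q\setminus\Omega_-).
\]
The function $\Psi_1$ is negative on $s=0$ and positive on $s=1$, while $\Psi_2$ is negative on $\kappa=\kappa_-$ and positive on $\kappa=\kappa_+$. By the Poincar\'e--Miranda theorem they have a common zero. But the zero set of $\Psi_2$ is $\Sigma$, where $\Psi_1$ does not vanish.

This contradiction yields a point of $\Sigma$ with $T<\infty$. Necessarily $0<s<1$, so $a=\kappa(1-s)$ and $b=\kappa s$ are positive.
\end{proof}

\end{document}
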